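\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\nz}{\mathbb Z}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cBZ}{{\mathcal{BZ}}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bO}{{\bf O}^*}
\newcommand{\bk}{{\bf k}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bs}{{\bf s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\hte}{\widehat{e}}
\newcommand{\htf}{\widehat{f}}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\hvphi}{\widehat{\varphi}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
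\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\title[Berenstein-Zelevinsky data in affine type $A$]
{Berenstein-Zelevinsky data in affine type $A$:\\
an elementary proof of the connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Naito, Sagaki, and Saito that the crystal
of Berenstein-Zelevinsky data of type $A_{l-1}^{(1)}$ is connected and isomorphic
to $B(\infty)$. The connectedness comes from comparing two Young diagrams, and the
isomorphism from multiplying $2\times 2$ matrices over the min-plus semiring.
\end{abstract}
\maketitle

\section{Introduction}
Kamnitzer (\cite{Kam1} and \cite{Kam2}) described Mirkovi\'c-Vilonen polytopes of
finite type, and their crystal structure, in terms of Berenstein-Zelevinsky data
(BZ data for short). Naito, Sagaki, and Saito (\cite{NSS1} and \cite{NSS2})
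extended this notion to type $A_{l-1}^{(1)}$, $l\geq 3$. Their BZ data are
$l$-periodic integer-valued functions on Maya diagrams, subject to the edge
inequalities, the tropical Pl\"ucker relations, a normalization, and a stability
condition. These functions form a crystal $(\cBZ_{\nz}^e)^{\sigma}$. It was shown
in \cite{NSS1}, by means of Stembridge's local axioms, that the connected component
of the zero function is isomorphic to $B(\infty)$ for $U_q(\hsl_l)$. Whether there
are other components was left open.

The question was settled by the main theorem of \cite{NSS3}: the whole of
$(\cBZ_{\nz}^e)^{\sigma}$ is isomorphic to $B(\infty)$. The proof there constructs
a second crystal structure on the same set, and then applies the characterization
of $B(\infty)$ in \cite{KS}. Most of the work goes into showing that the second
family of Kashiwara operators preserves the stability condition. This uses Lusztig
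data, a tableau formula for BZ data, and Lagrangian varieties attached to quivers.

The purpose of this paper is to prove the same theorem (Theorem \ref{thm:main})
with none of these tools. For the connectedness, suppose that all raising
operators kill a BZ datum $\bM$, and let $\theta\leq 0$ be its value on a large
square Young diagram. Remove one quarter of the square. The edge inequalities show
that the value on the remaining diagram is at most $2\theta$, while the Pl\"ucker
relations show that it is at least $\theta$. Hence $\theta=0$, and it follows that
$\bM$ vanishes. Combined with the theorem of \cite{NSS1}, this already proves
Theorem \ref{thm:main}. We do not rely on that theorem, however: we also write down
an explicit isomorphism from $B(\infty)$, and verify it directly.

Two results are quoted. One is the construction of the crystal in \cite{NSS1},
which is needed to state the theorem and is also the starting point of
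\cite{NSS3}. The other is the Kashiwara embedding. No result proved in \cite{NSS3}
is used.

The paper is arranged as follows. Section 2 recalls the definitions and the two
quoted results. Section 3 proves the connectedness, and Section 4 identifies the
crystal with $B(\infty)$.

We close with some related works and the ideas taken from them. BZ data of finite
type $A$ are studied as submodular functions in \cite{San} and \cite{KLZ}.
Lemma \ref{lem:cut} is a standard property of such functions (up to sign), and
Lemma \ref{lem:slope} is close to Kamnitzer's treatment of the Anderson-Mirkovi\'c
formula in \cite{Kam2}; what is new in Section 3 is the way they are combined with
the periodicity. A counterpart of Proposition \ref{prop:highest} for the second
crystal structure is \cite[Proposition 4.4.3]{NSS3}. The closest precursor of
Section 4 is the work of Muthiah \cite{M}. He identified the component of the zero
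function with $B(\infty)$ through double Mirkovi\'c-Vilonen cycles, by computing
valuations for the action of $\widehat{SL}_l$ on the Fock space. Our operators are
min-plus versions of this action. The idea of attaching a product of rank one
elements to a string parameter appears in Baumann-Gaussent \cite{BG}, and the
derivation of the tensor product rule from a tropicalized $SL_2$-identity goes
back to Berenstein-Kazhdan \cite{BK}.

\section{Review of known results}
Fix $l\geq 3$, and set $\hI:=\nz/l\nz$. Let $(\ha_{ij})_{i,j\in\hI}$ be the Cartan
matrix of type $A_{l-1}^{(1)}$, with simple roots $\widehat{\alpha}_i$ and simple
coroots $\hh_i$. Thus $\ha_{ii}=2$, $\ha_{i,i\pm1}=-1$, and the other entries are
zero. For integers $a\leq b$, we write $(a,b]:=\{a+1,\ldots,b\}$.

\subsection{Maya diagrams}
A Maya diagram is a subset $\bk=\{k_1>k_2>\cdots\}$ of $\nz$ that contains all
sufficiently small integers. We denote the set of Maya diagrams by $\cM_{\nz}$. The
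charge of $\bk$ is the integer $r$ such that $k_x=r+1-x$ for $x\gg 0$. Let $Y(\bk)$
be the Young diagram whose $x$-th row has length $k_x-(r+1-x)$. For a fixed charge,
$\bk\mapsto Y(\bk)$ is a bijection onto the set of Young diagrams. The box in row
$x$ and column $y$ has \emph{content} $r+y-x$, and its \emph{residue} is the class
of its content in $\hI$.

Let $\sigma_p$ be the transposition of $p$ and $p+1$. We call $p$ \emph{addable} in
$\bk$ if $p\in\bk$ and $p+1\notin\bk$, and \emph{removable} if $p\notin\bk$ and
$p+1\in\bk$. In these two cases $\sigma_p$ respectively adds and removes a box of
content $p$. Every addition or removal of a box arises in this way. For $L\geq 2$,
we set
$$\bs(p,L):=\nz_{\leq p-L}\cup(p,p+L].$$
This Maya diagram has charge $p$, and its Young diagram is the $L\times L$ square.

\subsection{BZ data of type $A_{l-1}^{(1)}$}
The following is the definition of \cite{NSS2} (see also
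\cite[Definition 2.6.2]{NSS3}). There the first three conditions are imposed on
each finite interval separately. This is the same thing, since each relation
involves only finitely many Maya diagrams.

\begin{defn}
A collection $\bM=(M_{\bk})_{\bk\in\cM_{\nz}}$ of integers is an $e$-BZ datum if the
following conditions hold.
\begin{itemize}
\item[(BZ-0)] $M_{\nz_{\leq r}}=0$ for all $r\in\nz$.
\item[(BZ-1)] For $\bk\in\cM_{\nz}$ and distinct $x,y\notin\bk$,
$$M_{\bk\cup\{x\}}+M_{\bk\cup\{y\}}\leq M_{\bk\cup\{x,y\}}+M_{\bk}.$$
\item[(BZ-2)] For $\bk\in\cM_{\nz}$ and $x<y<z$ not in $\bk$,
$$M_{\bk\cup\{x,z\}}+M_{\bk\cup\{y\}}=\min\bigl\{M_{\bk\cup\{x,y\}}+M_{\bk\cup\{z\}},\
M_{\bk\cup\{y,z\}}+M_{\bk\cup\{x\}}\bigr\}.$$
\item[(BZ-3)] For each $\bk\in\cM_{\nz}$, the component of $\bM$ at
$\nz_{\leq a}\cup((a,b]\setminus\bk)$ is independent of $a$ and $b$ for
$a\ll 0\ll b$.
\end{itemize}
We denote by $\cBZ_{\nz}^e$ the set of $e$-BZ data, and by
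$\cB:=(\cBZ_{\nz}^e)^{\sigma}$ the subset of those which are periodic, that is,
$M_{\bk+l}=M_{\bk}$ for all $\bk$. The zero collection is denoted by $\bO\in\cB$.
\end{defn}

\subsection{Crystal structure on $\cB$}
Let $\bM\in\cBZ_{\nz}^e$ and $p\in\nz$. By (BZ-3) for $\nz_{\leq p}$ and
$\sigma_p\nz_{\leq p}$, the integers
$$\theta_p:=M_{\bs(p,L)},\qquad \theta_p':=M_{\sigma_p\bs(p,L)}\qquad(L\gg 0)$$
do not depend on $L$. They are the components at $\Lambda_p$ and $\sigma_p\Lambda_p$
of the collection called $\Theta(\bM^*)$ in \cite{NSS3}. Set
\begin{equation}\label{eq:eps}
\eps_p^*(\bM):=\theta_{p-1}+\theta_{p+1}-\theta_p-\theta_p',\qquad
\vphi_p^*(\bM):=\theta_p-\theta_p'.
\end{equation}
The lowering operator $\tf_p^*:\cBZ_{\nz}^e\to\cBZ_{\nz}^e$ is induced by
Kamnitzer's operator on large finite intervals. It is therefore given by the
Anderson-Mirkovi\'c formula (\cite[Corollary 5.6]{Kam2}, \cite{NSS1}):
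\begin{equation}\label{eq:AM}
(\tf_p^*\bM)_{\bk}=\begin{cases}
\min\{M_{\bk},\ M_{\sigma_p\bk}+\vphi_p^*(\bM)-1\}&\text{if $p$ is removable in $\bk$},\\
M_{\bk}&\text{otherwise}.
\end{cases}
\end{equation}

Now let $\bM\in\cB$. Then $\theta_p$, $\eps_p^*(\bM)$, and $\vphi_p^*(\bM)$ depend
only on the class $i\in\hI$ of $p$. We denote them by $\theta_i$, $\heps_i^*(\bM)$,
and $\hvphi_i^*(\bM)$, and set
$$\wt(\bM):=\sum_{i\in\hI}\theta_i\widehat{\alpha}_i,\qquad
(\htf_i^*\bM)_{\bk}:=\bigl(\tf_{p_1}^*\cdots\tf_{p_n}^*\bM\bigr)_{\bk},$$
where $p_1,\ldots,p_n$ are the integers of class $i$ that are removable in $\bk$.
By \eqref{eq:eps}, we have
$\hvphi_i^*(\bM)=\heps_i^*(\bM)+\langle\hh_i,\wt(\bM)\rangle$.

\begin{prop}[\cite{NSS1}; see also {\cite[Section 4.3]{NSS2}}]\label{prop:crystal}
The operators $\htf_i^*$ map $\cB$ to $\cB$, and together with their partial
inverses $\hte_i^*$ they make $(\cB;\wt,\heps_i^*,\hvphi_i^*,\hte_i^*,\htf_i^*)$ a
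$U_q(\hsl_l)$-crystal. Moreover, $\heps_i^*(\bM)\geq 0$, with equality if and only if
$\hte_i^*\bM=0$.
\end{prop}

\subsection{The Kashiwara embedding}
Let $(B(\infty);\wt,\eps_i,\vphi_i,\te_i,\tf_i)$ be the crystal basis of
$U_q^-(\hsl_l)$. Every element is obtained from the highest weight element
$u_{\infty}$ by the operators $\tf_i$, and $\eps_i(b)=\max\{n\mid\te_i^nb\neq 0\}$.

Let $B_j=\{b_j(n)\mid n\in\nz\}$ be the elementary crystal, with
$\wt(b_j(n))=n\widehat{\alpha}_j$. For $x=x'\otimes b_j(-a)$ with
$\vphi_i(x')\in\nz$, the tensor product rule reads as follows:
\begin{equation}\label{eq:tensor-phi}
\vphi_i(x)=\begin{cases}
\vphi_i(x')-\ha_{ij}a&\text{if }i\neq j,\\
\max\{\vphi_i(x')-2a,\ -a\}&\text{if }i=j,
\end{cases}
\end{equation}
\begin{equation}\label{eq:tensor-f}
\tf_ix=\begin{cases}
\tf_ix'\otimes b_j(-a)&\text{if $i\neq j$ or $\vphi_i(x')>a$},\\
x'\otimes b_j(-a-1)&\text{otherwise}.
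\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 2.2.1]{Kas}, \cite[Section 2.4]{NZ}}]\label{thm:emb}
Let $j_t\in\hI$ be the class of $t\geq 1$. There are strict embeddings of crystals
$\Psi_N:B(\infty)\to B(\infty)\otimes B_{j_N}\otimes\cdots\otimes B_{j_1}$ with the
following property. For each $b\in B(\infty)$, there are integers $a_1,a_2,\ldots$,
almost all zero, such that
\begin{equation}\label{eq:string}
\Psi_N(b)=u_{\infty}\otimes b_{j_N}(-a_N)\otimes\cdots\otimes b_{j_1}(-a_1)
\quad\text{for all }N\gg 0.
\end{equation}
For $b=u_{\infty}$, all $a_t$ are zero.
\end{thm}

\section{Proof of the connectedness}
\subsection{Two inequalities}
In this subsection, $\bM\in\cBZ_{\nz}^e$ and $p\in\nz$.

\begin{lemma}\label{lem:cut}
For every $\bk\in\cM_{\nz}$, we have
$M_{\bk}\leq M_{\bk\cap\nz_{\leq p}}+M_{\bk\cup\nz_{\leq p}}$. In particular,
$\theta_p\leq 0$.
\end{lemma}
\begin{proof}
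By (BZ-1), the increment $M_{\bmm\cup\{y\}}-M_{\bmm}$ weakly increases when an
element other than $y$ is inserted into $\bmm$. Insert the elements of $\bk$ greater
than $p$, one at a time, into $\bk\cap\nz_{\leq p}$ and into the larger set
$\nz_{\leq p}$. Summing the increments, we obtain
$$M_{\bk}-M_{\bk\cap\nz_{\leq p}}\leq M_{\bk\cup\nz_{\leq p}}-M_{\nz_{\leq p}},$$
and the last term is zero by (BZ-0). For $\bk=\bs(p,L)$, the inequality gives
$\theta_p\leq M_{\nz_{\leq p-L}}+M_{\nz_{\leq p+L}}=0$.
\end{proof}

\begin{lemma}\label{lem:slope}
We have
$\vphi_p^*(\bM)=\max\{M_{\sigma_p\bk}-M_{\bk}\mid p\text{ is addable in }\bk\}$.
\end{lemma}
\begin{proof}
For a Maya diagram $\bmm$ containing neither $p$ nor $p+1$, set
$D(\bmm):=M_{\bmm\cup\{p+1\}}-M_{\bmm\cup\{p\}}$. We must find the maximum of $D$.
Let $x\notin\bmm$. Condition (BZ-2) for $p<p+1<x$ and for $x<p<p+1$ gives,
respectively,
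\begin{align*}
M_{\bmm\cup\{p,x\}}+M_{\bmm\cup\{p+1\}}&\leq M_{\bmm\cup\{p+1,x\}}+M_{\bmm\cup\{p\}}
&&\text{if }x>p+1,\\
M_{\bmm\cup\{x,p+1\}}+M_{\bmm\cup\{p\}}&\leq M_{\bmm\cup\{x,p\}}+M_{\bmm\cup\{p+1\}}
&&\text{if }x<p.
\end{align*}
Thus $D$ weakly increases when we insert an element greater than $p+1$, and also
when we delete an element less than $p$. For $L\gg 0$, finitely many such steps lead
from $\bmm$ to $\nz_{\leq p-L}\cup(p+1,p+L]$. There the value of $D$ is
$\theta_p-\theta_p'=\vphi_p^*(\bM)$.
\end{proof}

\subsection{Uniqueness of a highest weight element}
\begin{prop}\label{prop:highest}
Let $\bM\in\cB$. If $\heps_i^*(\bM)=0$ for all $i\in\hI$, then $\bM=\bO$.
\end{prop}
\begin{proof}
By the assumption and \eqref{eq:eps}, we have
$\vphi_q^*(\bM)=2\theta_q-\theta_{q-1}-\theta_{q+1}$ for all $q\in\nz$. Since
$\theta_q$ is periodic in $q$, the sum of $\vphi_q^*(\bM)$ over any $l$ consecutive
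integers $q$ is zero.

Fix $p\in\nz$, let $L$ be a large multiple of $l$, and set
$$\bmm:=\nz_{\leq p-2L}\cup(p-L,p]\cup(p+L,p+2L].$$
This Maya diagram has charge $p$, and $Y(\bmm)$ is the $2L\times 2L$ square with its
outer $L\times L$ corner removed. Put the missing boxes back, one row after another.
By Lemma \ref{lem:slope}, adding a box of content $q$ raises the value of $\bM$ by at
most $\vphi_q^*(\bM)$. Each missing row has $L$ consecutive contents, so these bounds
add up to zero. Hence
$$\theta_p=M_{\bs(p,2L)}\leq M_{\bmm}.$$
On the other hand, $\bmm\cap\nz_{\leq p}=\bs(p-L,L)$ and
$\bmm\cup\nz_{\leq p}=\bs(p+L,L)$ are translates of $\bs(p,L)$ by multiples of $l$.
Therefore Lemma \ref{lem:cut} gives
$$M_{\bmm}\leq 2\theta_p.$$
It follows that $\theta_p\geq 0$, and hence $\theta_p=0$ by Lemma \ref{lem:cut}.

As $p$ was arbitrary, all $\vphi_q^*(\bM)$ are zero. By Lemma \ref{lem:slope}, adding
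a box never raises the value of $\bM$. Every Young diagram lies between the empty
diagram and a large square. So, for $\bk$ of charge $r$ and $L\gg 0$,
$$0=M_{\nz_{\leq r}}\geq M_{\bk}\geq M_{\bs(r,L)}=\theta_r=0.$$
This proves the proposition.
\end{proof}

\begin{cor}\label{cor:conn}
Every element of $\cB$ has the form $\htf_{i_1}^*\cdots\htf_{i_n}^*\bO$.
\end{cor}
\begin{proof}
A raising operator with nonzero value increases $\sum_{i\in\hI}\theta_i$ by one, and
this sum is nonpositive by Lemma \ref{lem:cut}. Hence from any element of $\cB$ we
reach, in finitely many steps, an element killed by all $\hte_i^*$. By Propositions
\ref{prop:crystal} and \ref{prop:highest}, that element is $\bO$.
\end{proof}

\section{Identification with $B(\infty)$}
\subsection{Strategy}
We now turn to the theorem itself, which is \cite[Theorem 5.1.1]{NSS3}.

\begin{thm}[Main theorem]\label{thm:main}
The crystal
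$\bigl((\cBZ_{\nz}^e)^{\sigma};\wt,\heps_i^*,\hvphi_i^*,\hte_i^*,\htf_i^*\bigr)$ is
isomorphic to $B(\infty)$ for $U_q(\hsl_l)$. In particular, it is connected.
\end{thm}

We attach an operator $Z_j(a)$ to each factor $b_j(-a)$ in \eqref{eq:string}, and
apply the product of these operators to $\bO$. Commuting $\htf_i^*$ through this
product reproduces the tensor product rule. The operators act on arbitrary
collections of integers, so we never have to check that they preserve BZ data.

\subsection{The operators $X_i$ and $Z_j$}
Write $\bmm\leq_i\bk$ if $\bmm$ and $\bk$ have the same charge,
$Y(\bmm)\subset Y(\bk)$, and all boxes of $Y(\bk)\setminus Y(\bmm)$ have residue $i$.
Let $|\bk/\bmm|$ be the number of these boxes. Adjacent boxes have different
residues, so each of these boxes is removable from $Y(\bk)$ and addable to
$Y(\bmm)$.

Let $\langle\hh_j,\bk\rangle$ be the number of addable integers of class $j$ in
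$\bk$ minus the number of removable ones. It is the finite sum, over $p$ of class
$j$, of $\chi(p)-\chi(p+1)$, where $\chi$ is the indicator function of $\bk$. Hence
\begin{equation}\label{eq:h}
\langle\hh_j,\bmm\rangle=\langle\hh_j,\bk\rangle+\ha_{ij}|\bk/\bmm|
\quad\text{if }\bmm\leq_i\bk.
\end{equation}
For $a,c\in\nz$ and an arbitrary collection $\bM=(M_{\bk})_{\bk\in\cM_{\nz}}$ of
integers, define
\begin{align*}
(X_i(c)\bM)_{\bk}&:=\min_{\bmm\leq_i\bk}\bigl\{M_{\bmm}+c\,|\bk/\bmm|\bigr\},\\
(Z_j(a)\bM)_{\bk}&:=a\langle\hh_j,\bk\rangle+
\min_{\bn\geq_j\bk}\bigl\{M_{\bn}-a\,|\bn/\bk|\bigr\}.
\end{align*}
Both minima are taken over finite sets. Note that $Z_j(0)\bO=\bO$, and that
$X_i(c)\bO=\bO$ for $c\geq 0$.

\begin{lemma}\label{lem:f}
For $\bM\in\cB$, we have $\htf_i^*\bM=X_i(\hvphi_i^*(\bM)-1)\bM$.
\end{lemma}
\begin{proof}
The removable integers of $\bs(p,L)$ and $\sigma_p\bs(p,L)$ lie in $\{p-1,p,p+1\}$.
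By \eqref{eq:AM}, the operator $\tf_q^*$ therefore does not change $\vphi_p^*$ when
$|p-q|\geq 2$. So all the factors in the definition of $(\htf_i^*\bM)_{\bk}$ act with
the same constant $c=\hvphi_i^*(\bM)-1$. Expanding by \eqref{eq:AM}, we obtain the
minimum of $M_{\bmm}+c\,|\bk/\bmm|$ over all $\bmm$ obtained from $\bk$ by removing a
set of removable boxes of residue $i$.
\end{proof}

\begin{lemma}\label{lem:comm}
{\rm (1)} If $i\neq j$ or $c\geq -a$, then $X_i(c)Z_j(a)=Z_j(a)X_i(c+\ha_{ij}a)$.

\noindent
{\rm (2)} We have $X_i(-a-1)Z_i(a)=Z_i(a+1)X_i(a)$.
\end{lemma}
\begin{proof}
First, let $i\neq j$. Applied to $\bM$ and evaluated at $\bk$, the left-hand side of
(1) is a minimum over chains $\bk\geq_i\bmm\leq_j\bn$, and the right-hand side is a
minimum over chains $\bk\leq_j\bmm\geq_i\bn$. No box has both residues. Hence
$Y(\bmm)=Y(\bk)\cap Y(\bn)$ in the first case, and $Y(\bmm)=Y(\bk)\cup Y(\bn)$ in the
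second. In both cases, $\bn$ runs over the Maya diagrams of the same charge as $\bk$
such that $Y(\bk)\setminus Y(\bn)$ has only boxes of residue $i$, and
$Y(\bn)\setminus Y(\bk)$ has only boxes of residue $j$. By \eqref{eq:h}, both sides
are equal to
$$a\langle\hh_j,\bk\rangle+\min_{\bn}\bigl\{M_{\bn}
+(c+\ha_{ij}a)\,|Y(\bk)\setminus Y(\bn)|-a\,|Y(\bn)\setminus Y(\bk)|\bigr\}.$$

Next, let $i=j$. Fix $\bk$, and let $P$ be the finite set of integers of class $i$
that are addable or removable in $\bk$. The transpositions $\sigma_p$, $p$ of class
$i$, have disjoint supports. So the orbit of $\bk$ under them is a cube $\{0,1\}^P$,
where the $p$-th coordinate is $0$ if $p$ is addable and $1$ if $p$ is removable. A
$2\times 2$ matrix $g=(g_{st})_{s,t\in\{0,1\}}$ with entries in $\nz\cup\{\infty\}$
acts on functions on this cube by
$$(g\bM)_u:=\min_{v\in\{0,1\}^P}\Bigl\{M_v+\sum_{p\in P}g_{u_pv_p}\Bigr\}.$$
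Composition corresponds to the min-plus product
$(gg')_{st}=\min_{r}\{g_{sr}+g'_{rt}\}$, because the minimum over the intermediate
vertex is taken in each coordinate separately. By their definitions, $X_i(c)$ and
$Z_i(a)$ act on the cube through the matrices
$$\xi(c):=\begin{pmatrix}0&\infty\\ c&0\end{pmatrix},\qquad
\zeta(a):=\begin{pmatrix}a&0\\ \infty&-a\end{pmatrix}.$$
We compute:
$$\xi(c)\zeta(a)=\begin{pmatrix}a&0\\ a+c&\min\{c,-a\}\end{pmatrix},\qquad
\zeta(a')\xi(c')=\begin{pmatrix}\min\{a',c'\}&0\\ c'-a'&-a'\end{pmatrix}.$$
These agree if $c\geq -a$ and $(a',c')=(a,c+2a)$, which gives (1). They also agree if
$c=-a-1$ and $(a',c')=(a+1,a)$, which gives (2).
\end{proof}

\subsection{The map $\Phi$}
Call a tensor $x=u_{\infty}\otimes b_{j_N}(-a_N)\otimes\cdots\otimes b_{j_1}(-a_1)$,
with arbitrary $N\geq 0$, $j_t\in\hI$, and $a_t\in\nz$, a \emph{standard} tensor. We
set
$$\Phi(x):=Z_{j_1}(a_1)Z_{j_2}(a_2)\cdots Z_{j_N}(a_N)\,\bO.$$

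\begin{lemma}\label{lem:Phi}
Let $x$ be a standard tensor, and $i\in\hI$.

\noindent
{\rm (1)} If $c\geq\vphi_i(x)$, then $X_i(c)\Phi(x)=\Phi(x)$.

\noindent
{\rm (2)} If $\tf_ix$ is standard, then $X_i(\vphi_i(x)-1)\Phi(x)=\Phi(\tf_ix)$.
\end{lemma}
\begin{proof}
We use induction on $N$. If $N=0$, then $\vphi_i(x)=0$ and $\Phi(x)=\bO$, so (1)
holds, and (2) is vacuous. Otherwise, write $x=x'\otimes b_j(-a)$, so that
$\Phi(x)=Z_j(a)\Phi(x')$.

(1) By \eqref{eq:tensor-phi}, we have $c+\ha_{ij}a\geq\vphi_i(x')$, and also
$c\geq -a$ if $i=j$. Lemma \ref{lem:comm} (1) and the induction hypothesis give
$$X_i(c)\Phi(x)=Z_j(a)X_i(c+\ha_{ij}a)\Phi(x')=Z_j(a)\Phi(x')=\Phi(x).$$

(2) Set $c:=\vphi_i(x)-1$. In the first case of \eqref{eq:tensor-f}, the tensor
$\tf_ix'$ is standard, $c+\ha_{ij}a=\vphi_i(x')-1$, and $c\geq -a$ if $i=j$. Hence,
in the same way,
$$X_i(c)\Phi(x)=Z_j(a)X_i(\vphi_i(x')-1)\Phi(x')=Z_j(a)\Phi(\tf_ix')=\Phi(\tf_ix).$$
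In the second case, $i=j$, $c=-a-1$, and $a\geq\vphi_i(x')$. Lemma \ref{lem:comm} (2)
and part (1) for $x'$ give
$$X_i(c)\Phi(x)=Z_i(a+1)X_i(a)\Phi(x')=Z_i(a+1)\Phi(x')=\Phi(\tf_ix).$$
This proves the lemma.
\end{proof}

For $b\in B(\infty)$, set $\Phi(b):=\Phi(\Psi_N(b))$ with $N\gg 0$. This does not
depend on $N$, by Theorem \ref{thm:emb} and the equality $Z_j(0)\bO=\bO$. Also,
$\Phi(u_{\infty})=\bO$. For $N\gg 0$, both $\Psi_N(b)$ and
$\tf_i\Psi_N(b)=\Psi_N(\tf_ib)$ are standard. Lemma \ref{lem:Phi} therefore gives
\begin{equation}\label{eq:Phi}
X_i(\vphi_i(b))\Phi(b)=\Phi(b),\qquad X_i(\vphi_i(b)-1)\Phi(b)=\Phi(\tf_ib).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We claim that, for all $b\in B(\infty)$ and $i\in\hI$, the collection $\bM:=\Phi(b)$
satisfies
$$\bM\in\cB,\qquad \wt(\bM)=\wt(b),\qquad \heps_i^*(\bM)=\eps_i(b),\qquad
\htf_i^*\bM=\Phi(\tf_ib).$$
We use induction on the height of $-\wt(b)$. The first two assertions are clear for
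$b=u_{\infty}$. For $b=\tf_jb'$, they follow from $\bM=\htf_j^*\Phi(b')$ and
Proposition \ref{prop:crystal}.

Consider the third assertion. If $\eps_i(b)>0$, then $b=\tf_ib'$ for some $b'$, and
$$\heps_i^*(\bM)=\heps_i^*(\htf_i^*\Phi(b'))=\eps_i(b')+1=\eps_i(b).$$
Suppose that $\eps_i(b)=0$, and let $p$ be an integer of class $i$. The first
equation of \eqref{eq:Phi}, evaluated at $\sigma_p\bk$, shows that
$M_{\sigma_p\bk}\leq M_{\bk}+\vphi_i(b)$ whenever $p$ is addable in $\bk$. By Lemma
\ref{lem:slope}, we have $\hvphi_i^*(\bM)\leq\vphi_i(b)$. Since the weights agree,
$0\leq\heps_i^*(\bM)\leq\eps_i(b)=0$.

In both cases we obtain $\hvphi_i^*(\bM)=\vphi_i(b)$ as well. The fourth assertion
now follows from Lemma \ref{lem:f} and the second equation of \eqref{eq:Phi}. This
proves the claim.

Thus $\Phi:B(\infty)\to\cB$ preserves $\wt$, $\eps_i$, and $\vphi_i$, and commutes
with the lowering operators. It also commutes with the raising operators, since on
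both sides these are the partial inverses of the lowering operators and vanish
exactly where $\eps_i$ does.

The map $\Phi$ is surjective by Corollary \ref{cor:conn}. To see that it is
injective, suppose that $\Phi(b)=\Phi(b')$, and take a product of raising operators
that sends $b$ to $u_{\infty}$. The same product sends $b'$ to an element of
$B(\infty)$ with image $\bO$. This element has weight zero, so it is $u_{\infty}$,
and hence $b'=b$. Therefore $\Phi$ is an isomorphism of crystals. \hfill$\square$

\medskip
Passing to complements of Maya diagrams identifies $\cB$ with the crystal
$\cBZ_{\nz}^{\sigma}$ of \cite{NSS1}. So we also recover the equality
$\cBZ_{\nz}^{\sigma}({\bf O})=\cBZ_{\nz}^{\sigma}$ of \cite{NSS3}, where the
left-hand side is the connected component of the zero collection.

\end{document}
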